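\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Pack}{\mathrm{Pack}}

\title[Knapsack and bin packing for arbitrary polygons]{Tight approximability of two-dimensional knapsack and bin packing for arbitrary polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how well arbitrary, not necessarily convex, polygons can be packed into squares in quasi-polynomial time when all rotations are allowed. For $n$ polygons and quasi-polynomially bounded integral coordinates, we give an $O(\log n/\log\log n)$-approximation algorithm for the knapsack problem and an $O(\log^2 n/\log\log n)$-approximation algorithm for bin packing. Neither needs resource augmentation or any assumption on the shapes. We then prove that both ratios are optimal up to constant factors under the randomized Exponential Time Hypothesis, already for unweighted $x$-monotone polygons, and that every constant ratio is $\mathsf{NP}$-hard to achieve. As far as we know, these are the first polylogarithmic approximation guarantees and the first superconstant lower bounds for these problems.
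\end{abstract}

\maketitle

\section{Introduction}

An instance of the two-dimensional geometric knapsack problem (2DKP) consists of a square $K=[0,N]^2$ with $N\in\mathbb{N}$ and polygons $P_1,\dots,P_n$ with integral vertices and weights $w_i>0$. A \emph{placement} of $P_i$ is a rotated and translated copy of $P_i$ inside $K$. A \emph{packing} consists of placements of distinct input polygons with pairwise disjoint interiors. We look for a packing $\OPT$ of maximum total weight. In \emph{bin packing} we must instead pack all polygons into as few copies of $K$ as possible. Our polygons are arbitrary: they need not be convex, they can have many vertices and very sharp angles, and they can have holes. Parts cut from fabric or sheet metal are typically of this kind, and a translational version of the problem was the subject of the CG:SHOP Challenge 2024~\cite{FKKS24}.

The known guarantees require special shapes. For axis-parallel rectangles, 2DKP admits a $(17/9+\epsilon)$-approximation in polynomial time~\cite{GGH17}, and a $(1+\epsilon)$-approximation in quasi-polynomial time if $N$ is quasi-polynomially bounded~\cite{AW15}. See~\cite{KKW26} for recent progress on rotations by 90 degrees. Merino and Wiese~\cite{MW20} initiated the study of arbitrary rotations. For convex polygons they obtained an $O(1)$-approximation in time $(nN)^{(\log nN)^{O(1)}}$. We call such a running time \emph{quasi-polynomial}.

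Results beyond convexity are very recent. Abrahamsen et al.~\cite{ACK26} give polynomial time $O(\log n)$-approximations for packing star-shaped polygons into a convex container of minimum area, and for bin packing of star-shaped polygons of small diameter. They also prove that the former problem is $\mathsf{APX}$-hard. Dell'Arriva, de Oliveira Silva, and Miyazawa~\cite{DSM26} give asymptotic approximation schemes for translational bin packing of restricted classes, such as scaled copies of finitely many star-shaped polygons. For general polygons we are not aware of any polylogarithmic approximation, nor of a result that excludes a constant one. The usual tools fail here. Area says little about the space that a polygon needs, and a polygon need not fit into an enlarged copy of itself.

\subsection{Our contribution}

We prove matching upper and lower bounds for general polygons. Our first step is to control the rotations. Deciding whether given polygons fit into a square is $\exists\mathbb{R}$-complete~\cite{AMS24}, so we do not expect $\OPT$ to have a short description. We show that a constant fraction of its weight can nevertheless be packed using $(nN)^{O(1)}$ precomputed placements. The difficulty is that many sharp tips can meet in a tiny region. Planarity allows us to keep polygons that have at most two such regions each. We then scale the whole packing slightly and move each polygon so that it retreats into itself in both regions. Once the placements are discrete, we combine balanced separators with a recursive greedy algorithm.

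\begin{thm}\label{thm:knapsack}
There is an $O(\log n/\log\log n)$-approximation algorithm for 2DKP for arbitrary polygons that runs in time $(nN)^{(\log n)^{O(1)}}$. More generally, for every integer $1\le r\le\log n$ there is an $O(r)$-approximation algorithm that runs in time $(nN)^{n^{1/r}(\log n)^{O(1)}}$.
\end{thm}

The algorithm is deterministic and its packings are exactly feasible. The coordinates of each placement lie in a real quadratic field. Running times are stated up to a polynomial in the input length. Calling the algorithm repeatedly solves two minimization problems.

\begin{thm}\label{thm:bins}
There is an $O(\log^2 n/\log\log n)$-approximation algorithm for bin packing of arbitrary polygons that runs in time $(nN)^{(\log n)^{O(1)}}$. The same holds for packing polygons with vertices in $\{0,\dots,N\}^2$, with rotations, into a convex container of minimum area.
\end{thm}

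Then we show that the ratios for 2DKP and bin packing cannot be improved. We construct thin arches that span the knapsack and have to be stacked on top of each other. One foot of each arch is cut so that the arch fits between the side walls only near a prescribed set of tiny angles. A rotation by such an angle shifts a zigzag on top of the arch sideways, and two arches can be stacked only if their shifts are compatible. This lets the square simulate a recursively defined covering problem. Recall that the randomized Exponential Time Hypothesis (ETH) excludes bounded-error algorithms for 3SAT with $\nu$ variables that run in time $2^{o(\nu)}$.

\begin{thm}\label{thm:hard}
The following holds even for simple $x$-monotone polygons of unit weight.
\begin{enumerate}
\item Under the randomized ETH, no quasi-polynomial time algorithm has approximation ratio $o(\log n/\log\log n)$ for 2DKP, or $o(\log^2 n/\log\log n)$ for bin packing.
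\item Under the randomized ETH, there is $c>0$ such that for no constant $r\ge1$ is there an $r$-approximation algorithm for 2DKP with running time $(nN)^{O(n^{c/r})}$.
\item Unless $\mathsf{P}=\mathsf{NP}$, neither problem has an $O(1)$-approximation algorithm with running time $(nN)^{O(1)}$.
\end{enumerate}
\end{thm}

Thus dropping convexity from the theorem of Merino and Wiese costs a factor of exactly $\Theta(\log n/\log\log n)$. We do not improve their ratio for convex polygons. Our lower bounds use rotations and the exact size of $K$, so they do not cover translational packing or minimum-area containers. We have not tried to optimize constants, and some of them are very large.

\subsection{Other related work}

Exact algorithms for non-convex polygons take time exponential in $n$, see e.g.~\cite{Mil97}. Our rounding of placements extends an argument for long convex polygons in~\cite{MW20}, from which we take the ideas of shifting polygons apart by increasing amounts and of rotating them until they touch the walls. The separators are due to Adamaszek, Har-Peled, and Wiese~\cite{AHW19}, in the form given in~\cite{PLW18}. Our greedy analysis is that of Chekuri and P\'al~\cite{CP05}. Saving a factor $\log\log n$ by merging recursion levels is familiar from network design~\cite{GLL19,GN20}.

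Our covering problem adapts the recursive composition of Halperin and Krauthgamer~\cite{HK03} for Group Steiner Tree. We choose its depth as Grandoni, Laekhanukit, and Li~\cite{GLL19} do. Their tight bound assumes the Projection Games Conjecture, while for our variant the PCP theorem suffices. Stacks in which incompatible neighbors cost extra height also occur in the $\mathsf{APX}$-hardness proof of~\cite{ACK26}.

\section{Approximation algorithms}

In this section we prove Theorems~\ref{thm:knapsack} and~\ref{thm:bins}. We allow a rectangular knapsack $K=[0,N_1]\times[0,N_2]$ with integers $2\le N_1,N_2\le N$. The lower bound of $2$ can be ensured by scaling. Formally, a polygon is the closure of a bounded connected open set whose boundary consists of finitely many disjoint simple closed polygonal chains. We remove vertices with angle $\pi$ and discard polygons of diameter larger than $2N$. Each remaining polygon has $O(N^2)$ vertices. We set
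\[
L:=(10nN)^3,\qquad \kappa:=L^{-14},\qquad \rho:=L^{-16},\qquad \lambda:=L^{-22}.
\]

A placed polygon is \emph{close} to a side of $K$ if its distance from that side is at most $\rho$. It is \emph{tight} if it is close to all four sides, \emph{loose} if it is not close to two opposite sides, and \emph{spanning} otherwise. A packing is \emph{separated} if its polygons have pairwise distances at least $L^{-26}$. We treat the three classes in Sections~\ref{sec:loose} and~\ref{sec:spanning}.

\begin{lem}\label{lem:loose}
For every packing of loose polygons, a subset with a constant fraction of the weight has a separated packing.
\end{lem}

\begin{lem}\label{lem:spanning}
For every packing of spanning polygons, a subset with a constant fraction of the weight has a separated packing.
\end{lem}

\begin{lem}\label{lem:tight}
In every packing, all but at most two tight polygons have two vertices in opposite corners of $K$.
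\end{lem}

In Section~\ref{sec:few} we deduce that few placements suffice.

\begin{lem}\label{lem:few}
In time $(nN)^{O(1)}$ we can compute a list $\LL_i$ of placements of each $P_i$ such that some packing of weight $\Omega(w(\OPT))$ uses only listed placements.
\end{lem}

In Section~\ref{sec:greedy} we select placements from these lists.

\begin{lem}\label{lem:greedy}
Let $1\le r\le\log n$ be an integer. In time $(nN)^{n^{1/r}(\log n)^{O(1)}}$ we can compute a packing whose weight is an $\Omega(1/r)$-fraction of the weight of any packing that uses only listed placements.
\end{lem}

Lemmas~\ref{lem:few} and~\ref{lem:greedy} imply Theorem~\ref{thm:knapsack}. Its first statement is the case $r=\lceil\log n/\log\log n\rceil$, in which $n^{1/r}\le\log n$.

\subsection{Cores and links}

We first record what integrality gives us. Triangulate each polygon using only its vertices. Its \emph{skeleton} is the union of the segments that join the centroid of a triangle to the midpoints of those of its sides that are diagonals. The \emph{depth} of a point in $P$ is its distance from the complement of $P$.

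\begin{lem}\label{lem:depth}
Let $P$ be a placed polygon.
\begin{enumerate}
\item If $p$ lies in a triangle of $P$ with centroid $c$ and $s\in[0,1]$, then $(1-s)p+sc$ has depth at least $s/L$.
\item Every point of the skeleton has depth at least $1/L$.
\item For every point $z$ there is a unit vector $v$ such that $p+tv$ has depth at least $t/L$ whenever $p\in P$, $|p-z|\le1/L$, and $0\le t\le1/L$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h:=1/(2N)$. A non-degenerate triangle spanned by vertices of $P$ has area at least $1/2$, so its heights are at least $h$. For the same reason, non-adjacent edges have distance at least $h$, and each angle $\varphi$ of $P$ satisfies $|\sin\varphi|\ge h^2$.

A triangle contains the disk of radius $h/3$ around its centroid. By convexity, $(1-s)p+sc$ has depth at least $sh/3$, which proves~(1). The midpoint $p$ of a diagonal has depth at least $h/2$. For such $p$ the depth of $(1-s)p+sc$ is at least $\max\{sh/3,\,h/2-2Ns\}\ge1/(96N^3)$, which proves~(2).

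For~(3), consider the disk of radius $h/4$ around $z$. The edges that it meets are pairwise adjacent. It cannot meet all three sides of a triangle, since then each barycentric coordinate of $z$ would be at most $1/4$. If it meets no edge, any $v$ works. If it meets one edge, we take the inner normal. If it meets two edges, with angle $\varphi$, then inside the disk $P$ is the intersection or the union of two half-planes. We let $v$ be the inner bisector. Its scalar product with both inner normals is $\sin(\varphi/2)\ge h^2/2\ge1/L$.
\end{proof}

The \emph{core} of $P$ is the union of its skeleton and of its triangles, each shrunk by the factor $1-\kappa$ towards its centroid. The core is connected, and its points have depth at least $\kappa/L>\rho$. From any $p\in P$ we reach the core within distance $2N\kappa$ by walking towards the centroid of a triangle containing $p$.

Let $P,Q$ be distinct polygons of a packing, and let $p\in P$ and $q\in Q$ satisfy $|p-q|\le\rho$. Their \emph{link} is the path that consists of the segment $pq$ and of the two walks from $p$ and $q$ to the first points of the respective cores. It has length at most $5N\kappa$. Points of $pq$ have depth at most $\rho$ in every polygon of the packing, since no polygon has both $p$ and $q$ in its interior. Hence a link meets the cores only in its two endpoints, and its points have depth at most $\rho$ in every third polygon.

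\subsection{Loose polygons}\label{sec:loose}

We prove Lemma~\ref{lem:loose}. To limit the number of places where a polygon is near other polygons, we use the following fact about planar graphs.

\begin{lem}\label{lem:planar}
Consider a planar bipartite graph with sides $A$ and $Z$ and non-negative weights on $A$. There is a set $A'\subseteq A$ with a constant fraction of the weight such that each $a\in A'$ has at most two neighbors that are adjacent to another vertex of $A'$.
\end{lem}

\begin{proof}
Planar graphs have weak $2$-coloring number at most $30$~\cite{HOQ17}. That is, the vertices can be ordered so that $|W(v)|\le30$ for each $v$. Here $W(v)$ is the set of all $u$ that are the smallest vertex on some path of length at most two from $v$ to $u$.

Color $A$ greedily with $30$ colors so that each $a$ differs from the other vertices of $W(a)\cap A$, and keep the heaviest color class. A common neighbor $z$ of two kept vertices $a<a'$ satisfies $z<a$, since otherwise $a\in W(a')$.

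Let $U(a)\subseteq W(a)$ be the set of neighbors of $a$ that are smaller than $a$. For $z\in U(a)$ let $U(a,z):=\{z'\in U(a):z'<z\}$, which is a subset of $W(z)$. For each $z\in Z$ choose a uniformly random subset $S(z)\subseteq W(z)$ independently. Keep $a$ if $S(z)=U(a,z)$ for all $z\in U(a)$. This has probability at least $2^{-900}$, so some outcome keeps a constant fraction of the weight.

Now a common neighbor $z$ of kept vertices $a,a'$ satisfies $U(a,z)=U(a',z)$. If $z$ is not one of the two smallest neighbors of $a$, then $a$ and $a'$ have the same three smallest neighbors. Since the graph contains no $K_{3,3}$, each triple occurs in this way for at most two vertices. We keep the heavier one.
\end{proof}

Consider a packing of loose polygons. At the cost of a factor $4$, and after rotating the picture, none of them is close to the top or to the right side. We translate the packing by $(\rho/2,\rho/2)$. Then all polygons have distance at least $\rho/2$ from the boundary of $K$. A \emph{contact point} of a polygon is one of its points within distance $\rho$ of another polygon that we have kept.

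\begin{lem}\label{lem:two}
We can keep a constant fraction of the weight so that for each kept polygon there are $z_1,z_2\in K$ such that each of its contact points is within distance $3L^{-4}$ of $z_1$ or $z_2$.
\end{lem}

\begin{proof}
Divide $K$ into square cells of side $L^{-4}$. For each ordered pair $(P,Q)$ and each cell that contains a point $p\in P$ within distance $\rho$ of $Q$, draw one link for such a point $p$ and a nearest point of $Q$. The total length of the links is at most $n^2\cdot N^2L^8\cdot5N\kappa\le L^{-4}$.

Remove the endpoints from the links, and call the connected components of their union \emph{sites}. Each site has diameter at most $L^{-4}$. Join a polygon to a site if a link of the site ends in the core of the polygon. Cores and sites are pairwise disjoint connected polygonal sets, so contracting them shows that this bipartite graph is planar. We apply Lemma~\ref{lem:planar}. A contact point of a kept polygon $P$ shares its cell with a point of a site that is adjacent to $P$ and to another kept polygon. There are at most two such sites.
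\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loose}]
Fix a kept polygon $P$ with points $z_1,z_2$ from Lemma~\ref{lem:two}. If $|z_1-z_2|<L^{-2}$, replace $z_2$ by a point of $K$ at distance $1$ from $z_1$. Then $\delta:=|z_1-z_2|$ lies in $[L^{-2},2N]$, and each contact point of $P$ is within distance $4\delta/L^2\le1/L$ of $z_1$ or $z_2$.

Let $v_1,v_2$ be the vectors of Lemma~\ref{lem:depth}(3) for $z_1,z_2$, and let $e:=(z_2-z_1)/\delta$. Choose the sign in $v_2':=v_2\pm e/(4L)$ so that $|\langle v_2'-v_1,e\rangle|\ge1/(4L)$. We identify the plane with $\mathbb{C}$ and put
\[
a:=\frac{v_2'-v_1}{z_2-z_1},\qquad f(z):=v_1+a(z-z_1),\qquad t:=\frac{\lambda}{|\mathrm{Re}\,a|},\qquad g_P(z):=z+tf(z).
\]
We have $|a|\le3/\delta$ and $|\mathrm{Re}\,a|\ge1/(4L\delta)$. Therefore $\lambda/(3L^2)\le t\le8NL\lambda$ and $|ta|\le12L\lambda$, and $g_P$ moves each point of $K$ by at most $L^2\lambda$.

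A contact point $p$ near $z_i$ satisfies $|f(p)-v_i|\le1/(4L)+12/L^2\le1/(2L)$. Hence $g_P(p)$ has depth at least $t/(2L)\ge\lambda/(6L^3)$ in $P$. It follows that the images $g_P(P)$ and $g_Q(Q)$ of two kept polygons have distance at least $\lambda/(6L^3)$. Indeed, let $p\in P$ and $q\in Q$. If $|p-q|\le\rho$, then both are contact points, so $g_P(p)$ has the above depth in $P$ while $g_Q(q)\in Q$. Otherwise their images have distance at least $\rho-2L^2\lambda$.

It remains to restore the sizes. Losing a factor $2$, we assume that $\mathrm{Re}\,a$ has the same sign $\sigma$ for all polygons. Then $g_P$ is an orientation-preserving similarity with ratio $|1+\sigma\lambda+iy|$, where $|y|\le12L\lambda$. Scale all images together by $1/(1+\sigma\lambda)$ about the origin. Now each of them is too large by a factor between $1$ and $1+144L^2\lambda^2$. Shrinking it to its true size about one of its points moves each point by at most $L^3\lambda^2$.

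The pairwise distances are still at least $\lambda/(7L^3)-2L^3\lambda^2\ge L^{-26}$. In total, each point has moved by at most $L^2\lambda+3N\lambda+L^3\lambda^2<\rho/2$, so all polygons stay in $K$.
\end{proof}

\subsection{Spanning and tight polygons}\label{sec:spanning}

Consider a packing in which all polygons are close to the left and to the right side. We first order them from bottom to top.

For a polygon $R$, let $a_R$ be a leftmost and $b_R$ a rightmost vertex. We define a simple arc $\gamma_R$. It runs horizontally from the left side of $K$ to $a_R$ and straight to the centroid of a triangle at $a_R$. It follows the skeleton to the centroid of a triangle at $b_R$. Finally it runs straight to $b_R$ and horizontally to the right side. By Lemma~\ref{lem:depth} and since $2NL\rho\le\kappa$,
\begin{equation}\label{eq:ends}
\text{each point of $\gamma_R$ of depth at most $\rho$ in $R$ is within distance $\kappa$ of $a_R$ or $b_R$.}
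\end{equation}

The arc $\gamma_R$ splits the strip $[0,N_1]\times\mathbb{R}$ into a lower and an upper part. It meets the line $x=L^{-2}$ exactly once, namely on the segment from $a_R$ to a centroid, and this point lies in the core of $R$. The same holds for the line $x=N_1-L^{-2}$. We order the polygons by the heights of their crossing points with the first line, and write $\prec$ for this order.

The core of another polygon avoids $\gamma_R$, because each point of $\gamma_R$ lies in $R$ or within distance $\rho$ of the boundary of $K$. As cores are connected, the core of $P$ lies below $\gamma_R$ if $P\prec R$, and above $\gamma_R$ if $R\prec P$.

\begin{proof}[Proof of Lemma~\ref{lem:spanning}]
At the cost of a factor $4$, and after rotating the picture, all polygons are close to the left and right sides but not to the top side. We keep either the odd or the even polygons in the order $\prec$, whichever weigh more. We move the $j$th kept polygon up by $j\lambda\le\rho/2$, so it stays in $K$.

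Suppose that two kept polygons $P\prec Q$ end up at distance less than $L^{-26}$. In the original packing there are then $p\in P$ and $q\in Q$ with
\[
p-q=(0,t)+g,\qquad \lambda\le t\le\rho/2,\qquad |g|<L^{-26}.
\]
There is a discarded polygon $R$ with $P\prec R\prec Q$, and the link of $p$ and $q$ meets $\gamma_R$. By~\eqref{eq:ends}, both $p$ and $q$ are within distance $6N\kappa$ of $a_R$, say. The case of $b_R$ is symmetric.

Walk from $p$ and $q$ towards the centroids of their triangles until the line $x=L^{-2}$ is reached, in points $p'$ and $q'$. Each walk covers at least a fraction $1/(4NL^2)\ge\kappa$ of the way to the centroid. So $p'$ and $q'$ lie in the cores, and thus $q'-p'=(0,\mu)$ with $0<\mu\le N$.

Let $s:=t/(t+\mu)\ge\lambda/(2N)$. The points $(1-s)p+sp'\in P$ and $(1-s)q+sq'\in Q$ differ by $(1-s)g$. By Lemma~\ref{lem:depth}(1), the first has depth at least $s/(4NL^3)\ge L^{-26}$ in $P$. Hence the second lies in the interior of $P$, a contradiction.
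\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
Let $P\prec R\prec Q$ be tight polygons. Choose $p\in P$ within distance $\rho$ of the top side. Consider the path from the core of $P$ to $p$ and then vertically to the top side. It has length at most $2N\kappa+\rho$, and it meets $\gamma_R$ in a point of depth at most $\rho$ in $R$. By~\eqref{eq:ends}, one of $a_R,b_R$ is within distance $3N\kappa$ of the top side. The same argument for $Q$ shows that the other one is within distance $3N\kappa$ of the bottom side.

Hence $|a_R-b_R|^2>N_1^2+N_2^2-1$. This squared distance is an integer, so $a_R$ and $b_R$ are opposite corners of $K$. The argument applies to every tight polygon $R$ except the first and the last.
\end{proof}

\subsection{Few placements}\label{sec:few}

We prove Lemma~\ref{lem:few}. Let $\eta:=L^{-28}$. An angle is \emph{listed} for $P_i$ if
\begin{itemize}
\item it equals $\theta$ or $\theta+\pi$, where $\tan(\theta/2)\in\eta\Z\cap[-1,1]$, or
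\item rotation by this angle gives some difference of two vertices of $P_i$ the $x$-coordinate $N_1$ or the $y$-coordinate $N_2$.
\end{itemize}
The list $\LL_i$ contains all placements with a listed angle whose axis-parallel bounding box has its lower left corner in $(\eta\Z)^2$. There are $(nN)^{O(1)}$ of them. Each has coordinates of $O(\log nN)$ bits in a real quadratic field. Thus the placements, and the arrangement of their edges, can be computed exactly in time $(nN)^{O(1)}$.

Take any placement of $P_i$ and rotate it about a vertex until its angle is listed for the first time. This is a rotation by at most $2\eta$. By the second rule, the bounding box still has width at most $N_1$ and height at most $N_2$. Translate the polygon back into $K$ by a shortest vector, and round the lower left corner of its bounding box down to $(\eta\Z)^2$. The result belongs to $\LL_i$, and no point has moved by more than $L\eta=L^{-27}$.

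Consequently every separated packing, and in particular every single placement, can be rounded to a packing with listed placements. A placement with two vertices in opposite corners of $K$ is listed already. Lemma~\ref{lem:few} follows by applying Lemma~\ref{lem:loose}, \ref{lem:spanning}, or~\ref{lem:tight} to the heaviest of the three classes in $\OPT$.

\subsection{Recursive algorithm}\label{sec:greedy}

We prove Lemma~\ref{lem:greedy}. Let $\LL$ be the family of all $M=(nN)^{O(1)}$ listed placements, each labeled with its polygon and carrying its weight. The \emph{components} of a subfamily are those of the graph in which two placements are adjacent if their interiors intersect.

In the dual graph of the arrangement of $\LL$, the faces inside a placement form a connected subgraph. Two placements overlap exactly if these subgraphs share a vertex. Hence the separator lemma for connected subgraphs of a planar graph applies.

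\begin{lem}[{\cite[Lemma 4]{PLW18}}]\label{lem:sep}
Let $0<\epsilon<1/10$ and $s:=10^3\epsilon^{-1}\ln(1/\epsilon)$. For each $\C\subseteq\LL$ we can compute a family $\mathbb{X}(\C)$ of $M^{O(s)}$ subsets of $\C$ in time $M^{O(s)}(nN)^{O(1)}$ with the following property. Let $\F\subseteq\C$ consist of non-overlapping placements of total weight at most $W$, each of weight at most $W/s^2$. Then some $\mathcal{X}\in\mathbb{X}(\C)$ satisfies $w(\F\cap\mathcal{X})\le\epsilon W$, and $w(\F\cap\C')\le0.9W$ for each component $\C'$ of $\C\setminus\mathcal{X}$.
\end{lem}

We set
\[
b:=\lceil r^{-1}\log_{10/9}(4n)\rceil,\qquad \epsilon:=\frac1{20rb},\qquad k:=\lceil5n^{1/r}b(s^2+1)\rceil .
\]
Note that $rb=O(\log n)$. A \emph{step} on a family chooses one of its components $\C'$. It then deletes either a set in $\mathbb{X}(\C')$, or all neighbors of one placement in $\C'$.

Different components cannot be solved independently, since they might use the same polygon. Our procedure $\Pack(\C,d,U)$ therefore receives a family $\C$, a depth $d$, and a set $U$ of polygons that are already used. If $d=0$, it returns a heaviest placement in $\C$ of a polygon outside $U$, if there is one. If $d>0$, it tries every sequence of at most $k$ steps on $\C$. For the resulting components $\C_1,\C_2,\dots$ it computes in turn
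\[
A_j:=\Pack(\C_j,\,d-1,\,U\cup A_1\cup\dots\cup A_{j-1}),
\]
where in the last argument a placement stands for its polygon. It returns the heaviest union $\bigcup_jA_j$ found. We output $\Pack(\LL,r,\emptyset)$. This is a packing, and the running time is $(nN)^{O(skr)}=(nN)^{n^{1/r}(\log n)^{O(1)}}$.

For the analysis, take an optimal packing with listed placements and discard its members with less than a $1/(2n)$-fraction of its weight. Let $\F$ be the rest and $W:=w(\F)$. We have lost at most half of the weight, and each member of $\F$ weighs at least $W/(2n)$.

\begin{lem}\label{lem:rounds}
There are $r$ rounds of steps on $\LL$ such that the set $\F^*$ of undeleted members of $\F$ has weight at least $0.9W$, and in the end each member of $\F^*$ is a component by itself. The first round makes at most $k$ steps. Each later round makes at most $k$ steps inside each component that exists at its start.
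\end{lem}

\begin{proof}
Let $W_j:=0.9^jW$. The \emph{load} of a component is $0$ if it is a single placement, and otherwise the weight of its members from $\F$. We run phases $j=0,\dots,rb-1$ and ensure that all loads are at most $W_j$ before phase $j$.

In phase $j$ we treat each component with load larger than $W_{j+1}$. With at most $s^2$ steps we isolate its members from $\F$ of weight larger than $W_j/s^2$. This deletes nothing from $\F$. At most one of the resulting components still has load larger than $W_{j+1}$, and we apply Lemma~\ref{lem:sep} to it with the bound $W_j$.

A phase treats at most $W/W_{j+1}$ components, so it deletes weight at most $2\epsilon W$ from $\F$. The total loss is at most $W/10$. Since $W_{rb}\le W/(4n)$, all members of $\F^*$ end up isolated.

A round consists of $b$ consecutive phases. Inside a component that exists at its start, or inside $\LL$ for the first round, each of these phases treats at most $(10/9)^b\le5n^{1/r}$ components. This gives at most $k$ steps.
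\end{proof}

Let $w_U$ denote the weight counted only for polygons outside $U$. Let $\C$ be a component after $r-d$ rounds, or $\C=\LL$ if $d=r$. We claim that for every $U$, the call $\Pack(\C,d,U)$ returns weight at least $w_U(\F^*\cap\C)/(d+1)$.

For $d=0$ this holds because $|\F^*\cap\C|\le1$. For $d>0$, consider the steps that the next round makes inside $\C$, and let $A=\bigcup_jA_j$ be the solution computed for them. By induction,
\[
d\cdot w(A)\ \ge\ \sum_jw_{U\cup A}(\F^*\cap\C_j)\ \ge\ w_U(\F^*\cap\C)-w(A),
\]
where the last inequality holds because $\F^*$ uses each polygon at most once. This proves the claim. So our output has weight at least $0.9W/(r+1)$, and Lemma~\ref{lem:greedy} follows.

\subsection{Bin packing and minimum-area containers}

We prove Theorem~\ref{thm:bins}. Let $\alpha=O(\log n/\log\log n)$ be the ratio in Theorem~\ref{thm:knapsack}, and suppose that $q$ bins suffice. We fill one bin after another, applying the knapsack algorithm with unit weights to the remaining polygons. Each call packs at least a $1/(\alpha q)$-fraction of them, so we use $O(\alpha q\log n)$ bins.

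For minimum-area containers, first scale the input by $4N$. Then each polygon contains a triangle whose heights are at least $2$. An optimal convex container lies in a rectangle of at most twice its area (see e.g.~\cite{MW20}). The sides of this rectangle are at least $2$ and its area is $(nN)^{O(1)}$. Rounding the sides up to integers loses a factor of at most $9/4$. We try all $(nN)^{O(1)}$ such rectangles as the bin, skipping those in which some polygon has no listed placement. For each of them we run the bin packing algorithm and put the bins side by side. For the correct rectangle $q=1$, so the area is within a factor $O(\alpha\log n)$ of the optimum.

\section{Matching lower bounds}

In this section we prove Theorem~\ref{thm:hard}. We start from the following form of the PCP theorem.

\begin{thm}[{\cite[Proposition 2.1.2]{Fei98}}]\label{thm:pcp}
There are a constant $\gamma_0>0$ and a polynomial time reduction from 3SAT to formulas in which each clause has three distinct variables and each variable occurs in exactly five clauses, with the following property. Satisfiable formulas remain satisfiable. For an unsatisfiable formula, every assignment violates at least a $\gamma_0$-fraction of the new clauses.
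\end{thm}

Fix a formula produced by this reduction, with clauses $0,\dots,m-1$, where $m$ is large. We number the seven satisfying assignments of each clause by $0,\dots,6$ and call them its \emph{labels}. A \emph{word} of depth $H$ is a sequence $(u_1,a_1,\dots,u_H,a_H)$ of clauses $u_i$ and labels $a_i$. Two words \emph{conflict} if they differ and their first difference is at a label.

A \emph{strategy} is a set of words defined recursively. The only strategy of depth $0$ consists of the empty word. A strategy of depth $h+1$ chooses for each clause $u$ a label $a_u$ and a strategy $\tau_u$ of depth $h$, and it consists of all words $(u,a_u,w)$ with $w\in\tau_u$. By induction, a set of words has no conflict if and only if it is contained in a strategy. A \emph{group} is a non-empty set of words. In Section~\ref{sec:groups} we show that it is hard to meet many groups with few strategies.

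\begin{lem}\label{lem:groups}
There are constants $C,H_0$ such that for each $H\ge H_0$ we can generate a random group $X$ of at most $8^H$ words of depth $H$, using $2^H-1$ independent uniform choices among $12m$ options, with the following properties.
\begin{enumerate}
\item If the formula is satisfiable, then one strategy meets every outcome of $X$.
\item Otherwise, any $k\le H^3$ strategies all miss $X$ with probability at least $e^{-Ck/H}$.
\end{enumerate}
\end{lem}

In Section~\ref{sec:arches} we turn groups into polygons.

\begin{lem}\label{lem:embed}
Given groups $X_1,\dots,X_n$ of depth $H$, we can compute in polynomial time an integer $N=(nm)^{O(H)}$ and simple $x$-monotone polygons $P_1,\dots,P_n$, where $P_i$ has $|X_i|+O(H)$ integral vertices, such that the following holds for each $I\subseteq\{1,\dots,n\}$.
\begin{enumerate}
\item If one strategy meets all $X_i$ with $i\in I$, then the polygons $P_i$ with $i\in I$ can be packed into $[0,N]^2$.
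\item If these polygons can be packed into $[0,N]^2$, then there are four strategies whose union meets all $X_i$ with $i\in I$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $H_0\le H\le m$, where we may assume $H_0\ge4$. Sample $n:=m^{3H}$ groups independently and apply Lemma~\ref{lem:embed}. If the formula is satisfiable, all $n$ polygons fit into one square.

Suppose that it is unsatisfiable. There are at most $7^{2m^H}\le\exp(4m^H)$ strategies, and each meets a random group with probability at most $C/H$. By the Chernoff bound, a fixed strategy meets more than $2Cn/H$ of our groups with probability at most $\exp(-Cn/(3H))$. So with probability $1-o(1)$, at most $8Cn/H$ polygons fit into one square.

If moreover $H\ge\ln m$, let $k:=\lfloor H^2\ln m/C\rfloor\le H^3$ (we may assume $C\ge1$). Any $k$ strategies miss a random group with probability at least $m^{-H}$. So they meet all our groups with probability at most $\exp(-m^{2H})$. There are at most $\exp(4H^3m^H)$ choices of $k$ strategies. Hence, with probability $1-o(1)$, the polygons need more than $k/4$ bins.

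For~(1), take $H:=\lceil m^\delta\rceil$ for a constant $\delta>0$. Then $\log n=3H\log m$ and $\log\log n\ge\delta\log m$. The two gaps are therefore
\[
\frac{H}{8C}=\Omega\Bigl(\frac{\delta\log n}{\log\log n}\Bigr)
\qquad\text{and}\qquad
\frac k4=\Omega\Bigl(\frac{\delta\log^2n}{\log\log n}\Bigr).
\]
Since $\log(nN)=O(H^2\log m)$, a given quasi-polynomial time algorithm takes time $2^{m^{O(\delta)}}$. As $m$ is polynomial in the number $\nu$ of variables of the original formula, this is $2^{o(\nu)}$ for small enough $\delta$.

For~(2), take a constant $H=\Theta(r)$ with $H>8Cr$. Then $nN$ is polynomial in $m$ and $n^{c/r}=m^{O(c)}$. So the running time is $2^{o(\nu)}$ if the absolute constant $c$ is small enough.

For~(3), take a large constant $H$. Instead of sampling, use one group for each of the $(12m)^{2^H-1}$ outcomes of the random choices. The reduction is then deterministic, and $n$ and $N$ are polynomial in $m$. In the unsatisfiable case each square holds at most $4Cn/H$ polygons, which gives a gap of $H/(4C)$ for both problems.
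\end{proof}

\subsection{Hard families of groups}\label{sec:groups}

We prove Lemma~\ref{lem:groups}. A \emph{test} $(u,v,\xi)$ consists of two clauses $u<v$ and a variable $\xi$ that occurs in both. There are $6m$ tests. A labeling of the clauses \emph{fails} the test if the labels of $u$ and $v$ give different values to $\xi$.

In the unsatisfiable case, each labeling fails at least a fraction $\gamma:=\gamma_0/6$ of the tests. To see this, give each variable the value that it has in the label of its first clause. The label of a violated clause $v$ disagrees with this assignment, so a test $(u,v,\xi)$ fails. Different clauses $v$ give different tests.

The random group of depth $0$ consists of the empty word. For depth $h+1$, choose a test $(u,v,\xi)$ and a bit $\beta$ uniformly at random. Generate two independent random groups $X',X''$ of depth $h$, and let
\[
X:=\{(u,a,w): a\text{ sets }\xi=\beta,\ w\in X'\}\ \cup\ \{(v,a,w): a\text{ sets }\xi\ne\beta,\ w\in X''\}.
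\]
Three or four labels of a clause give $\xi$ a prescribed value, so $1\le|X|\le8^{h+1}$. Suppose that a strategy follows a satisfying assignment at every level. Then exactly one of its labels for $u$ and $v$ fulfills the respective condition, and by induction the strategy meets $X$. This proves~(1).

Now let the formula be unsatisfiable. Intuitively, a failed test either doubles the chances of a strategy or ends them, as in a critical branching process. Let $q_h(k)$ be the minimum, over all $k$-tuples of strategies of depth $h$, of the probability that all of them miss the random group. Then $q_h(0)=1$, and $q_h$ is non-increasing.

Fix $k\ge1$ strategies of depth $h+1$ and condition on the test $(u,v,\xi)$. For $j\in\{0,1\}$, let $f_j$ be the number of strategies whose label of $u$ sets $\xi=j$ and whose label of $v$ sets $\xi\ne j$. Over a random test, $\mathbb{E}[f_0+f_1]\ge\gamma k$.

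Given also $\beta$, let $k'$ count the strategies whose label of $u$ sets $\xi=\beta$, and let $k''$ count those whose label of $v$ sets $\xi\ne\beta$. Then
\begin{equation}\label{eq:split}
k'+k''=k+f_\beta-f_{1-\beta}\qquad\text{and}\qquad k',k''\le k-f_{1-\beta}.
\end{equation}
Since $X'$ and $X''$ are independent, all $k$ strategies miss $X$ with conditional probability at least $q_h(k')\,q_h(k'')$.

Let $\eta:=1/(3\log_2H)$, so that $k^\eta\le2$ for $k\le H^3$. We call $b>0$ \emph{valid} for $h$ if $q_h(k)\ge\exp(-bk^{1+\eta})$ for all $k\le H^3$. We first find a crude valid number and then improve it level by level.

\begin{lem}\label{lem:crude}
For some $h_0=O(\log H)$ there is a valid number $b\le H^{O(1)}$.
\end{lem}

\begin{proof}
With probability at least $\gamma/2$ we have $f_0+f_1\ge\gamma k/2$. So with probability at least $\gamma/4$ we have $f_{1-\beta}\ge\gamma k/4$. By~\eqref{eq:split},
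\[
q_{h+1}(k)\ge\tfrac\gamma4\,q_h\bigl(\lfloor(1-\gamma/4)k\rfloor\bigr)^2.
\]
Choose the least $h_0$ with $(1-\gamma/4)^{h_0}H^3<1$. Then $q_{h_0}(k)\ge(\gamma/4)^{2^{h_0}}$ for all $k\le H^3$, so $b=2^{h_0}\ln(4/\gamma)$ is valid.
\end{proof}

\begin{lem}\label{lem:improve}
If $b$ is valid for $h$, then $b\,(1-\gamma\min\{b,\eta\}/6)$ is valid for $h+1$.
\end{lem}

\begin{proof}
Fix the test and put $\mu:=\min\{f_0,f_1\}$ and $\Delta:=|f_0-f_1|$. Note that $k-\mu\ge1$. By~\eqref{eq:split}, we have $(k')^{1+\eta}+(k'')^{1+\eta}\le(k\pm\Delta)(k-\mu)^\eta$, with one sign for each value of $\beta$. Averaged over $\beta$, the probability of missing $X$ is thus at least
\[
\exp\bigl(-bk(k-\mu)^\eta\bigr)\cdot\cosh(b\Delta).
\]
By concavity, $k(k-\mu)^\eta\le k^{1+\eta}-\eta\mu$. Since $\Delta$ is an integer, $\cosh(b\Delta)\ge(\cosh b)^\Delta\ge\exp(\Delta b\min\{b,1\}/3)$. Using $2\mu+\Delta=f_0+f_1$, we obtain the lower bound
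\[
\exp\bigl(-bk^{1+\eta}+b\min\{b,\eta\}(f_0+f_1)/3\bigr).
\]
Finally, we average over the test. The claim follows from Jensen's inequality and $\mathbb{E}[f_0+f_1]\ge\gamma k\ge\gamma k^{1+\eta}/2$.
\end{proof}

Starting from Lemma~\ref{lem:crude}, we reach $b\le\eta$ after $O(\log^2H)$ applications of Lemma~\ref{lem:improve}. From then on each application increases $1/b$ by at least $\gamma/6$. If $H_0$ is large enough, at least $H/2$ levels remain. So $12/(\gamma H)$ is valid for $H$, which proves Lemma~\ref{lem:groups} with $C=24/\gamma$.

\subsection{From groups to polygons}\label{sec:arches}

We prove Lemma~\ref{lem:embed}. First we encode words as shifts of a single function $F$. Let
\[
A:=300n,\qquad B:=Am,\qquad S:=B^{2H+1}.
\]
For a word $w$, let $s(w)$ be the integer with base-$B$ digits $u_1,a_1,\dots,u_H,a_H,1$, most significant first. Then $1\le s(w)\le S/2$, and the digit $a_i$ has place value $p_i:=B^{2(H-i)+1}$.

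Let $Z$ be the piecewise linear function through $(0,0),(1,1),(2,0),(3,1)$ that is constant on both sides of $[0,3]$. Let $F_0$ be $0$ up to $5(H+1)S$, then decrease with slope $-1/S$ until it reaches $-AH$, and then stay constant. We define
\[
F(z):=F_0(z)+\sum_{i=1}^HA\cdot Z\Bigl(\frac{z-5iS}{7p_i}\Bigr),\qquad
\cost(d):=\max_z\bigl(F(z)-F(z+d)\bigr).
\]
The function $F$ has bounded support and range $[0,AH]$, and its graph has $O(H)$ vertices, all integral. If $|d|\le S$, then at most one summand of $F$ differs between $z$ and $z+d$.

\begin{lem}\label{lem:cost}
Let $w,w'$ be words and $d_0:=s(w')-s(w)$.
\begin{enumerate}
\item If they do not conflict and $d_0\ge0$, then $\cost(d_0)\le1$.
\item If they conflict and $|d-d_0|\le2$, then $\cost(d)>21n$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $w\ne w'$. If their first difference has place value $p$, then the later digits contribute at most $p/300$ to $|d_0|$.

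In~(1) the first difference is at a clause $u_j$, so $p=Bp_j$ and $p/2\le d_0\le mp$. For $i\ge j$ we have $d_0\ge21p_i$, and hence the $i$th summand does not decrease from $z$ to $z+d_0$. For $i<j$ we have $p_i\ge Bp$, so the summand changes by at most $Ad_0/(7p_i)\le1$. Also $F_0$ changes by at most $1$.

In~(2) the first difference is at a label $a_i$, so $p_i/2\le|d|\le7p_i$. At the peak $z=5iS+7p_i$ we get $F(z)-F(z+d)=A|d|/(7p_i)\ge A/14>21n$.
\end{proof}

Next we build an arch that carries $F$. Let $T:=S^c$ for a sufficiently large integer constant $c$. We write $O^*(x)$ for a quantity of absolute value at most $S^{O(1)}x$, where the exponent does not depend on $c$. Thus $O^*(T^j)$ is negligible compared with $T^{j+1}$. Put
\[
N:=T^4,\qquad D:=ST^3,\qquad \alpha:=4/T^2,\qquad Y:=N-(AH+8n+3)D.
\]
Let $\Pi$ be the piecewise linear function through $(0,0),(D,Y),(N-D,Y),(N,0)$, with its first and last pieces extended linearly. For $\sigma\in[0,S]$ define
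\[
G_\sigma(x):=\Pi(x)+D\cdot F\Bigl(\frac{x-N/2}{\alpha N}+\sigma\Bigr).
\]
The second term is supported within distance $O^*(T^2)$ of $N/2$ and has slopes $O^*(T)$. The graph of $G_0$ has integral vertices. By definition,
\begin{equation}\label{eq:shift}
\max_x\bigl(G_\sigma(x)-G_{\sigma'}(x)\bigr)=D\cdot\cost(\sigma'-\sigma).
\end{equation}

Only the right foot of the arch depends on the group $X_i$. Let $\theta_1<\dots<\theta_t$ be the angles $\alpha s(w)$ with $w\in X_i$, and let $\theta_0:=-4D/N$ and $\theta_{t+1}:=4D/N$. Let $\ell_j$ be the line $x\cos\theta_j-y\sin\theta_j=N-2$. For $0\le j\le t$, let $c_j$ be an integral point nearest to $\ell_j\cap\ell_{j+1}$.

Denote by $\varphi_j$ the midpoint and by $\psi_j$ half the length of $[\theta_j,\theta_{j+1}]$. Then $\ell_j\cap\ell_{j+1}=\frac{N-2}{\cos\psi_j}(\cos\varphi_j,-\sin\varphi_j)$. After a counterclockwise rotation by $\theta$ about the origin $o$, the $x$-coordinate of $c_j$ is therefore within $1$ of
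\begin{equation}\label{eq:foot}
(N-2)\,\frac{\cos(\theta-\varphi_j)}{\cos\psi_j}.
\end{equation}

Since $|\varphi_j|\le2D/N+S\alpha$, each $c_j$ has $|y|\le2D+O^*(T^2)$. Before rounding it lies on one of $\ell_1,\dots,\ell_t$, so it has $x=N+O^*(T)$. Also before rounding, the step from $c_{j-1}$ to $c_j$ has direction $(-\sin\theta_j,-\cos\theta_j)$ and length $(N-2)(\tan\psi_{j-1}+\tan\psi_j)\ge(N-2)B\alpha$. As $\theta_j\ge\alpha$, both coordinates drop by more than $2$. So both coordinates strictly decrease along $c_0,\dots,c_t$.

The polygon $P_i$ is bounded by two $x$-monotone chains from $o$ to $c_0$. The upper chain visits $o$, the graph of $G_0$ over $[D,N-D]$, and $c_0$. The lower chain visits $o$, the graph of $G_0-1$ over $[D,N-D]$, and $c_t,\dots,c_0$. The last edge of the upper chain descends to $c_0$ and hence passes above $c_t,\dots,c_1$. So the chains meet only in their ends, and $P_i$ is simple and $x$-monotone.

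A tiny rotation of $P_i$ essentially shifts $F$.

\begin{lem}\label{lem:band}
Rotate $P_i$ about $o$ by $\sigma\alpha$ with $\sigma\in[0,S]$, and translate it by $(x_0,y_0)$ with $0\le x_0\le3$. Then each point $(x',y')$ of the image satisfies $|y'-y_0-G_\sigma(x')|\le3D$.
\end{lem}

\begin{proof}
Each $(x,y)\in P_i$ satisfies $|y-G_0(x)|\le2D+O^*(T^2)$. For $x\le N-D$ the difference is at most $1$. For $x\ge N-D$ the function $G_0$ is linear, and the bound holds at the vertices, since $G_0$ is $O^*(T^2)$ at the $x$-coordinate of each $c_j$.

Let $(x',y')$ be the image of $(x,y)$. Then $y'-y_0=y+O^*(T^2)$ and $x'=x-\sigma\alpha y+O^*(1)$. As $\Pi$ has slopes at most $N/D$ in absolute value,
\[
|\Pi(x')-\Pi(x)|\le\frac ND\bigl(S\alpha N+O^*(1)\bigr)=4T^3+O^*(T)\le D/2.
\]
It remains to compare the $F$-terms of $G_0(x)$ and $G_\sigma(x')$. If $|x-N/2|>N/4$, both vanish. Otherwise $y=N+O^*(T^3)$ and thus $x'=x-\sigma\alpha N+O^*(T)$, so they differ by $O^*(T^2)$. The errors add up to at most $5D/2+O^*(T^2)\le3D$.
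\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embed}(1)]
From each $X_i$ with $i\in I$ choose a word of the strategy, and sort the polygons by the values $s(w)$ of their words. Rotate the $j$th polygon about $o$ by its angle $\alpha s(w)$ and translate it by $(0,8jD)$.

The vertex $o$ lies on the left side of $K$. By~\eqref{eq:foot}, the vertices of the foot have $x\le N-1$, and clearly $x>0$. All other vertices have distance at least $D-O^*(T^2)$ from the left and right sides. All heights lie between $6D-O^*(T^2)$ and $8nD+Y+AHD+O^*(T^2)<N$. So each polygon lies in $K$.

By Lemma~\ref{lem:cost}(1) and~\eqref{eq:shift}, the function $G_{s(w)}$ of a polygon exceeds that of any later polygon by at most $D$. Their vertical offsets differ by at least $8D$. By Lemma~\ref{lem:band}, the polygons are disjoint.
\end{proof}

For the converse we show that the walls of $K$ admit only the intended angles.

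\begin{lem}\label{lem:angles}
After rotating $K$ about its center by a suitable multiple of $\pi/2$, any given placement of $P_i$ has the form of Lemma~\ref{lem:band}, where $0\le y_0\le(8n+4)D$ and $|\sigma-s(w)|<1$ for some $w\in X_i$.
\end{lem}

\begin{proof}
Let $\theta$ be the angle of the placement. The vertices $o$, $(D,Y)$, $(N-D,Y)$, and $c_0$ are within distance $O^*(T^3)$ of the four corners of $[0,N]^2$. So the placement has width at least $N(|\cos\theta|+|\sin\theta|)-O^*(T^3)$. Hence $\theta$ is within $O^*(1/T)$ of a multiple of $\pi/2$, and after rotating $K$ we have $\theta=O^*(1/T)$.

If $\theta\ge0$, consider the vertices $(D,Y)$ and $c_0$. If $\theta<0$, consider $o$ and $(N-D,Y)$. In both cases their horizontal distance in the placement is $N-D+N|\theta|+O^*(T^2)$. Thus $|\theta|<2D/N$. In particular, $\theta$ lies in an interval $[\theta_j,\theta_{j+1}]$ and has distance more than $\alpha$ from $\theta_0$ and $\theta_{t+1}$.

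Suppose that $\theta$ has distance at least $\alpha$ from both $\theta_j$ and $\theta_{j+1}$. Then $\psi_j\ge\alpha$ and
\[
\frac{\cos(\theta-\varphi_j)}{\cos\psi_j}\ge\frac{\cos(\psi_j-\alpha)}{\cos\psi_j}
=\cos\alpha+\tan\psi_j\sin\alpha\ge\frac1{\cos\alpha}\ge1+\frac8N.
\]
By~\eqref{eq:foot}, the horizontal distance of $o$ and $c_j$ is then at least $(N-2)(1+8/N)-1>N$, which is impossible. So $\theta=\sigma\alpha$ with $|\sigma-s(w)|<1$ for some $w\in X_i$.

Again by~\eqref{eq:foot}, $c_j$ lies at least $N-3$ to the right of $o$. Hence the position $(x_0,y_0)$ of $o$ satisfies $0\le x_0\le3$ and $y_0\ge0$. A highest vertex of $P_i$ is placed at height $y_0+Y+AHD+O^*(T^2)\le N$, which gives $y_0\le(8n+4)D$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embed}(2)]
Split the packing into four classes according to the multiple of $\pi/2$ in Lemma~\ref{lem:angles}. That lemma assigns to each polygon a word of its group. It suffices to show that the words of one class do not conflict, since then they lie in one strategy.

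Consider two polygons of a class. The graph of $G_0-1/2$ over $[D,N-D]$ lies in the interior of each $P_i$. Its slopes are $O^*(T)$ and it is rotated by an angle $O^*(T^{-2})$. So in both placements it is still the graph of a continuous function, on an interval containing $[N/4,3N/4]$. The two graphs are disjoint, so one lies above the other throughout $[N/4,3N/4]$.

Let $\sigma,y_0$ belong to the lower and $\sigma',y_0'$ to the upper polygon. By Lemma~\ref{lem:band},
\[
G_\sigma(x)-G_{\sigma'}(x)\le y_0'-y_0+6D\le(8n+10)D
\]
for all $x\in[N/4,3N/4]$. Outside this interval the left-hand side is zero. By~\eqref{eq:shift}, $\cost(\sigma'-\sigma)\le8n+10<21n$. By Lemma~\ref{lem:cost}(2), the two words do not conflict.
\end{proof}

This completes the proof of Lemma~\ref{lem:embed}, and hence of Theorem~\ref{thm:hard}.

\end{document}
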